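\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Activated random walk on a cycle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Ganguly, Hoffman and Richey showed that Activated Random Walk on $\Z/n\Z$, with density $\mu$ and sleep rate $\lambda$, fixates within $O(n\log^2 n)$ steps when $\mu<\frac{\lambda}{1+\lambda}$, and needs exponentially many steps when $\lambda$ is small compared to $\mu$. We give a short, self-contained proof of both statements. Conservation of mass is read as a recursion around the cycle. Fast fixation follows by building one solution of this recursion, and slow fixation follows by counting all of them.
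\end{abstract}

\maketitle

\section{Introduction}

In Activated Random Walk (ARW), every particle is either active or asleep. An active particle jumps to a uniformly chosen neighbour at rate one and tries to fall asleep at rate $\lambda>0$. The attempt succeeds only if the particle is alone at its site. A sleeping particle stays where it is until another particle arrives and wakes it. The model is a basic example in the study of self-organized criticality; see \cite{Rolla} for a survey.

On $\Z$, the long-time behaviour depends on the density $\mu$ of particles. Rolla and Sidoravicius \cite{RS} proved fixation for $\mu<\frac{\lambda}{1+\lambda}$. Basu, Ganguly and Hoffman \cite{BGH} proved that, at any positive density, activity persists once $\lambda$ is small enough. On a cycle with no more particles than sites the process always fixates, and the two phases are told apart by how long this takes. The first theorems of this kind are due to Basu, Ganguly, Hoffman and Richey \cite{BGHR}. Our purpose is to prove them by elementary means.

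\subsection{Main Results}

Fix $\mu\in(0,1)$ and $\lambda>0$. Initially each site of $\Z/n\Z$ independently holds one active particle with probability $\mu$, and is otherwise empty. Let $T_n(\mu,\lambda)$ be the total number of jumps and sleep attempts made until all particles are asleep. The following are Theorems 1 and 2 of \cite{BGHR}, except that there the first is stated only for some $b>0$.

\begin{maintheorem}\label{fast}
Let $\mu<\frac{\lambda}{1+\lambda}$. For every $b>0$ there is $C_0=C_0(\mu,\lambda,b)$ such that, for all large $n$,
\[
\P\big(T_n(\mu,\lambda)>C_0\,n\log^2 n\big)\le n^{-b}.
\]
\end{maintheorem}

\begin{maintheorem}\label{slow}
Let $\mu\in(0,1)$, and put $\lambda_0=(4e)^{-2/\mu}$ and $c=\mu/9$. For all $\lambda<\lambda_0$ and all large $n$,
\[
\P\big(T_n(\mu,\lambda)<e^{cn}\big)<e^{-cn}.
\]
\end{maintheorem}

In \cite{BGHR}, fast fixation is proved by gathering the particles at sources, running a two-sided version of the trap procedure of \cite{RS}, and coupling the traps with an erosion process. Slow fixation is proved by iterating a stabilization loop, whose input is the main estimate of \cite{BGH}. A streamlined account, which still uses traps, an urn process and a block estimate, is in \cite[\S\S4--6]{Rolla}.

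Later work enlarged the range of parameters. Slow fixation holds for $\mu>C\sqrt\lambda$ \cite{ARS}, and for every $\lambda$ when $\mu$ is close to one \cite{AFG,LRT}. Forien and Gaudilli\`ere \cite{FG} proved it on tori of every dimension, by fixing the final set of sleeping sites and comparing a toppling procedure with a biased random walk. Hoffman, Johnson and Junge \cite{HJJ} showed, through their theory of layer percolation, that the transition on the cycle takes place at the critical density of $\Z$. We do not recover these extensions.

Several of our ideas come from these papers, and the closest is \cite{HJJ}. There the solutions of the mass balance equations are generated site by site, and it is pointed out that positivity of the critical density on $\Z$, and its being below one for small $\lambda$, then follow easily. Our sweep in Section~\ref{s:fast} is a one-site version of the greedy path of \cite{HJJ}. Lemma~\ref{l:compare} is a form of the least action principle \cite{RS,HJJ}, and the branching process in Lemma~\ref{l:success} is the classical one for edge crossings of a walk (see \cite{KKS}). In Section~\ref{s:slow}, summing over solutions of mass balance equations goes back to \cite{BGH}, where it is done for blocks, and the union bound over the final set is from \cite{FG}. A union bound over boundary crossings also appears in \cite{JJM}.

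What we add is a way to apply these ideas directly on the cycle, by opening it at one edge. No toppling procedure, block decomposition or percolation process is then needed. We quote no result about ARW, and our only outside tools are the inequalities of Chernoff and Hoeffding.

\subsection{Sketch of the proofs}

Suppose we know the traffic in both directions across the edge to the left of a site $x$, the number of right jumps from $x$, and whether $x$ ends up occupied. Conservation of mass then determines the number of left jumps from $x+1$. So candidates for the jump counts can be built one site at a time.

\subsubsection{Sketch of the proof of Theorem \ref{fast}}
We allow $M$ crossings of one edge in each direction and go round the cycle, making as few jumps as possible at each site. Each site then offers a place to sleep with probability $\frac{\lambda}{1+\lambda}>\mu$. After $O(\log n)$ sites the places offered outnumber the particles for good, and $M\asymp\log^2n$ keeps the counts nonnegative until then. The resulting counts show that the allowance is not exceeded first by a leftward crossing. By reflection it is not exceeded first by a rightward one either, so it is never exceeded.

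\subsubsection{Sketch of the proof of Theorem \ref{slow}}
If the process stops within $N$ steps, there are at most $N^2$ possibilities for the traffic across one edge, and at most $2^n$ for the final set of occupied sites. Given these, each site offers on average two ways to continue the recursion. Each sleeping particle costs a factor $\frac{\lambda}{1+\lambda}$. For small $\lambda$ this cost outweighs $N^24^n$, even when $N$ is exponentially large.

\section{Instruction stacks for Activated Random Walk}

Label the sites $1,\dots,n$, with $n\ge3$, and write $p=\frac{\lambda}{1+\lambda}$ and $T_n=T_n(\mu,\lambda)$. We use the Diaconis--Fulton representation \cite{DF,RS}. Each site carries an infinite stack of instructions. All instructions are independent of each other and of the initial configuration, and each is \emph{left}, \emph{right} or \emph{sleep} with probabilities $\frac{1-p}2$, $\frac{1-p}2$ and $p$. At each step $t=1,2,\dots$, a uniformly chosen active particle carries out the first unused instruction at its site. This produces the sequence of jumps and sleep attempts of ARW, so $T_n$ is the total number of instructions used.

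Let $L_x(t)$ and $R_x(t)$ count the left and right jumps from $x$ in the first $t$ steps, and let $L_x,R_x$ be their totals over all time. Let $\eta_x$ be the initial number of particles at $x$. With indices modulo $n$, the number of particles at $x$ at time $t$ is
\begin{equation}\label{e:mass}
\eta_x(t)=\eta_x+R_{x-1}(t)+L_{x+1}(t)-L_x(t)-R_x(t).
\end{equation}

Call a pair $(\ell,r)$ of nonnegative integers a \emph{prefix at $x$} if the first $\ell+r$ jump instructions of the stack at $x$ consist of $\ell$ lefts and $r$ rights. The prefix is \emph{sleepy} if the instruction immediately after these jumps is a sleep. (For $\ell+r=0$ this means the first instruction of the stack.) The prefixes at $x$ form an increasing sequence, and $(L_x(t),R_x(t))$ moves one place along it at each jump from $x$.

\begin{lemma}\label{l:sleep}
\textup{(i)} If a particle is asleep at $x$ at time $t$, then $(L_x(t),R_x(t))$ is sleepy.

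\textup{(ii)} If $(L_x(t),R_x(t))$ is sleepy and $\eta_x(t)\le1$, then step $t+1$ is not a jump from $x$.
\end{lemma}

\begin{proof}
(i) All particles start active, so the last instruction used at $x$ was a sleep. Hence so is the instruction immediately after the jumps used so far.

(ii) If step $t+1$ were a jump from $x$, the sleep instruction following the prefix would already have been used, and no particle would have left $x$ since. As $\eta_x(t)\le1$, the particle that used it was alone, and no other has arrived. That particle is therefore still asleep and cannot jump.
\end{proof}

We will use Chernoff's bound in the form $\P(X\le \frac12\E X)\le e^{-\E X/8}$ for binomial $X$. We will use Hoeffding's inequality in the form $\P(X\le \E X-u)\le e^{-u^2/(2m)}$ for $u>0$, where $X$ is a sum of $m$ independent variables with values in $[-1,1]$.

\section{Fast fixation at low density}\label{s:fast}

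Throughout this section $\mu<p$ and $\e=(p-\mu)/2$. Theorem~\ref{fast} rests on a tail bound for the traffic across one edge.

\begin{proposition}\label{p:edge}
There are $C,a>0$, depending only on $\e$, such that $\P(L_1>6k^2)\le Ce^{-ak}$ for every integer $k\ge1$ with $6k^2\le\e n$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{fast}]
Take $k=\lceil a^{-1}(b+2)\log n\rceil$ and $M=6k^2$, so that $M\le\e n$ for large $n$. By rotation invariance and a union bound, $L_x\le M$ for all $x$ outside an event of probability $Cn^{-b-1}$.

Let $m=\lceil4(1+\lambda)M\rceil$. The number of lefts among the first $m$ instructions of a stack is binomial with mean at least $2M$. Outside an event of probability $ne^{-M/4}$, it exceeds $M$ for every stack.

When neither exceptional event occurs, every site uses fewer than $m$ instructions, so $T_n\le nm\le C_0n\log^2n$. Finally, $Cn^{-b-1}+ne^{-M/4}\le n^{-b}$ for large $n$.
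\end{proof}

\subsection{Sweeping around the cycle}

Fix $k$ as in Proposition~\ref{p:edge} and let $M=6k^2$. Start from $r_0=\ell_1=M$ and $S_0=0$. For $x=1,\dots,n$ in turn:
\begin{itemize}
\item let $r_x$ be the number of rights before the $\ell_x$-th left in the stack at $x$ (zero if $\ell_x=0$), so that $(\ell_x,r_x)$ is a prefix at $x$;
\item let $\xi_x=1$ if this prefix is sleepy, and $\xi_x=0$ otherwise;
\item set $S_x=S_{x-1}+\xi_x-\eta_x$ and $\ell_{x+1}=\max(r_x+S_x,\,0)$.
\end{itemize}
The indices of $r_0$ and $\ell_{n+1}$ are not read modulo $n$. We say that the sweep \emph{succeeds} on the event
\begin{equation}\label{e:success}
\cE=\{r_x+S_x\ge0\text{ for }1\le x\le n\}\cap\{\ell_{n+1}\ge M\}.
\end{equation}
On $\cE$ we have $\ell_{x+1}-r_x=S_x$ for $0\le x\le n$. Taking differences gives
\begin{equation}\label{e:balance}
\eta_x+r_{x-1}+\ell_{x+1}-\ell_x-r_x=\xi_x,\qquad 1\le x\le n.
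\end{equation}

\begin{lemma}\label{l:compare}
On $\cE$, there is no time $t$ with $L_1(t)>M\ge R_n(t)$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that, as long as $R_n(t)\le M$,
\[
L_x(t)\le\ell_x\quad\text{and}\quad R_x(t)\le r_x\qquad\text{for all }1\le x\le n.
\]
This suffices because $\ell_1=M$. The inequalities hold at time $0$. Suppose they hold at time $t$ and that $R_n(t)\le M$. They can fail at time $t+1$ only through a jump from a site $x$ with $(L_x(t),R_x(t))=(\ell_x,r_x)$.

By time $t$, such a site has received at most $r_{x-1}$ particles from the left; for $x=1$ this is because $R_n(t)\le M=r_0$. It has received at most $\ell_{x+1}$ from the right; for $x=n$ this is because $L_1(t)\le M\le\ell_{n+1}$. Hence $\eta_x(t)\le\xi_x$, by \eqref{e:mass} and \eqref{e:balance}. If $\xi_x=0$ the site is empty, and if $\xi_x=1$ Lemma~\ref{l:sleep}(ii) applies. In both cases the jump cannot happen.
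\end{proof}

\subsection{The probability of success}

\begin{lemma}\label{l:success}
$\P(\cE^c)\le ke^{-k}+\sum_{x\ge k}e^{-\e^2x/2}$.
\end{lemma}

\begin{proof}
Condition on the stacks and initial particles at $1,\dots,x-1$, which determine $\ell_x$. Then $\xi_x$ is Bernoulli$(p)$ and independent of $\eta_x$. Also, $r_x$ is a sum of $\ell_x$ independent variables, each equal to $i\ge0$ with probability $2^{-i-1}$. Therefore the increments of $S$ are i.i.d.\ in $[-1,1]$ with mean $2\e$, and
\begin{equation}\label{e:gf}
\E\, s^{r_x}=\E\,(2-s)^{-\ell_x},\qquad 0<s<1.
\end{equation}

By Hoeffding's inequality, outside an event of probability $\sum_{x\ge k}e^{-\e^2x/2}$ we have $S_x\ge\e x$ for all $k\le x\le n$. In that case $r_x+S_x\ge0$ for these $x$, and $\ell_{n+1}\ge\e n\ge M$. The sweep can then fail only if $\ell_{x+1}=0$ for some $1\le x<k$.

Put $s_j=\frac{j}{j+1}$, so that $(2-s_j)^{-1}=s_{j+1}$. For $1\le x<k\le j$ we have $\ell_{x+1}\ge r_x-k$ and $s_j^{-k}\le e$. So \eqref{e:gf} gives
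\[
\E\, s_j^{\ell_{x+1}}\le e\,\E\, s_j^{r_x}=e\,\E\, s_{j+1}^{\ell_x}.
\]
Iterating down to $\ell_1=M=6k^2$, we get
\[
\P(\ell_{x+1}=0)\le\E\, s_k^{\ell_{x+1}}\le e^x s_{k+x}^M\le\exp\Big(k-\frac{6k^2}{2k+1}\Big)\le e^{-k}.
\]
A union bound over $x<k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:edge}]
Suppose $L_1>M$, and let $t$ be the first time that $L_1(t)$ or $R_n(t)$ exceeds $M$. Only one of them changes at each step, so either $L_1(t)>M\ge R_n(t)$ or $R_n(t)>M\ge L_1(t)$. By Lemma~\ref{l:compare}, the first alternative has probability at most $\P(\cE^c)$. The reflection $x\mapsto n+1-x$ preserves the law of the process and exchanges $L_1(\cdot)$ with $R_n(\cdot)$, so the same bound holds for the second. Thus $\P(L_1>M)\le2\P(\cE^c)$, and Lemma~\ref{l:success} gives the claim.
\end{proof}

\begin{remark}
The argument uses $r_0=\ell_1$ in an essential way: the sweep lets as many particles in across the edge as it lets out. This is what allows the two crossing counts to be compared with the same threshold. The traffic that the sweep sends back round the cycle, $r_n$, may be huge, but it never has to be compared with $r_0$. The reflected sweep controls that direction.
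\end{remark}

\section{Slow fixation at small sleep rate}\label{s:slow}

Theorem~\ref{slow} follows from a bound that holds for every sleep rate and every starting configuration.

\begin{proposition}\label{p:count}
Start from any fixed configuration of $m\le n$ active particles on $\Z/n\Z$. For every integer $N\ge1$,
\[
\P(T_n<N)\le N^2\,2^n\binom nm p^m.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{slow}]
By Chernoff's bound, the number of particles is at least $\mu n/2$ outside an event of probability $e^{-\mu n/8}$. For $m\ge\mu n/2$ and $\lambda<\lambda_0$,
\[
2^n\binom nm p^m\le4^n\lambda_0^{\mu n/2}=e^{-n}.
\]
Condition on the initial configuration and apply Proposition~\ref{p:count} with $N=\lceil e^{cn}\rceil$. This gives
\[
\P(T_n<e^{cn})\le e^{-\mu n/8}+4e^{2cn-n}.
\]
Since $c<\mu/8$ and $3c<1$, the right side is less than $e^{-cn}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
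Suppose $T_n<N$. Let $A$ be the set of sites occupied at the end, so $|A|=m$. Put $(\ell_x,r_x)=(L_x,R_x)$ for $1\le x\le n$, and $r_0=R_n$. Then $0\le r_0,\ell_1<N$, and \eqref{e:mass} gives
\begin{equation}\label{e:rec}
\ell_{x+1}=\ell_x+r_x-r_{x-1}+\mathbf 1_A(x)-\eta_x,\qquad 1\le x<n.
\end{equation}
Moreover, by Lemma~\ref{l:sleep}(i),
\begin{equation}\label{e:event}
(\ell_x,r_x)\text{ is a prefix at $x$ for every $x$, and it is sleepy for every }x\in A.
\end{equation}
We take a union bound over all deterministic data with these properties.

Fix one of the $N^2\binom nm$ choices of $(r_0,\ell_1,A)$. Given integers $r_1,\dots,r_n\ge0$, define $\ell_2,\dots,\ell_n$ by \eqref{e:rec}. The stacks are independent, and within a stack the directions of the jumps are fair coin tosses, independent of the positions of the sleeps. So \eqref{e:event} has probability
\[
p^m\prod_{x=1}^n w(\ell_x,r_x),\qquad\text{where}\quad w(\ell,r)=\binom{\ell+r}{r}2^{-\ell-r},
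\]
with the convention that $w(\ell,r)=0$ for $\ell<0$. The identity $\sum_{r\ge0}\binom{\ell+r}{r}z^r=(1-z)^{-\ell-1}$ at $z=\frac12$ shows that $\sum_{r\ge0}w(\ell,r)\le2$ for every $\ell$.

Now $\ell_x$ does not depend on $r_x,\dots,r_n$. We may therefore sum over $r_n$, then over $r_{n-1}$, and so on down to $r_1$, with a factor of at most $2$ each time. The total is at most $2^np^m$. Multiplying by $N^2\binom nm$ completes the proof.
\end{proof}

\begin{remark}
With $\rho=m/n$ we have $\binom nm\le(\rho^\rho(1-\rho)^{1-\rho})^{-n}$, and $\rho$ lies within any fixed distance of $\mu$ outside an exponentially unlikely event. Proposition~\ref{p:count} therefore gives the conclusion of Theorem~\ref{slow}, with some $c=c(\mu,\lambda)>0$, whenever $2p^\mu<\mu^\mu(1-\mu)^{1-\mu}$. This has the same form as the condition in \cite{FG}.
\end{remark}

\end{document}
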